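\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\A{\mathcal A}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Ne{\mathcal N}
\newcommand\az{\A^{\Z^d}}
\newcommand\dual[1]{\widehat{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Soliton Criterion for\\ Randomization in Abelian Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hellouin de Menibus, Salo and Theyssier proved that an abelian cellular automaton drives every harmonically mixing measure to the uniform measure, along a set of times of density one, exactly when it has no soliton. We give a short and elementary proof of their theorem, valid in any dimension. Its main step is a recursion on $k$ for the number of times at which an orbit can have at most $k$ nonzero cells. The recursion also bounds this number with a power saving, uniformly in the initial configuration.
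\end{abstract}

\section{Introduction}
\label{sec:intro}

Iterating a cellular automaton (CA) on a random configuration can erase all local information about the initial distribution. This phenomenon, called randomization, was found by Miyamoto and Lind for addition modulo $2$ \cite{Miyamoto,Lind}. Pivato and Yassawi \cite{PY1,PY2} studied it through Fourier analysis. They introduced harmonically mixing measures and showed that these are randomized whenever the CA spreads each nontrivial character over more and more cells. For scalar or commuting coefficients, such spreading can be checked by arithmetic in base $p$, a method still used for finer questions \cite{SS}. The case of arbitrary abelian CA was settled by Hellouin de Menibus, Salo and Theyssier \cite{HST}.

\begin{quote}
\textsc{Theorem} (Theorem~\ref{thm:main}) --- \emph{For an abelian CA, randomization in density of all harmonically mixing measures is equivalent to the absence of solitons, that is, of nonzero finite configurations whose iterates have supports of bounded diameter.}
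\end{quote}

The proof in \cite{HST} has three parts: a Fourier reduction to the dual CA, a transfer of solitons between a CA and its dual, and a proof that a CA without solitons is diffusive. The last part carries the main difficulty. It starts from an orbit which has few nonzero cells on a set of times of positive upper density. Subsequences are extracted repeatedly, until the leftmost group of nonzero cells has a fixed shape and lies far from the others. A case analysis using the Garden of Eden theorem then shows that this group is a soliton.

We replace this argument by one inequality. Let $a_k(T)$ be the largest number of times $t<T$ at which the orbit of a nonzero finite configuration can have at most $k$ nonzero cells. Without solitons, for every $N\ge1$,
\[
a_k(T)\le B+\lceil T/N\rceil\, a_{k-1}(N),
\]
where $B$ does not depend on $T$. Indeed, a configuration with at most $k$ nonzero cells either has small diameter, which can happen only $B$ times in an orbit, or consists of two distant pieces, which evolve independently for $N$ steps. Since $a_{k-1}$ is a maximum over \emph{all} nonzero finite configurations, it applies to either piece. Induction gives $a_k(T)=o(T)$. No cluster has to be followed from one block of $N$ steps to the next, and no ordering of the cells is needed.

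The transfer of solitons to the dual takes three lemmas in \cite{HST}, by way of spatially periodic fixed points. Here it follows from comparing the sizes of two finite groups. Altogether, the only outside facts we use are the basic properties of characters of finite abelian groups.

Several ingredients are borrowed. The Fourier reduction and the dual CA are those of \cite{PY1,HST}. The independence of distant clusters is already exploited in \cite{HST}, and gliders are extracted from sparse space-time diagrams in \cite{Salo}. Lemma~\ref{lem:kernel} is Moore's counting argument \cite{Moore} applied to a character; see \cite{Bartholdi} for the general link between duality and the Garden of Eden theorem. Kapustin and Radamovich \cite[Theorem~3.1]{KR} obtain diffusion in density for soliton-free Clifford quantum CA in any dimension. This is one implication of the theorem for a special class of reversible CA, and we have not compared their proof with ours. Our contribution is the uniform count $a_k(T)$, its recursion, and the shorter route to the full theorem.

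Section~\ref{sec:defs} fixes notation. Section~\ref{sec:diff} proves the recursion and Section~\ref{sec:duality} treats duality. The theorem is deduced in Section~\ref{sec:main}. Sections~\ref{sec:uniform} and~\ref{sec:open} contain a quantitative by-product and two questions.

\section{Definitions and tools}
\label{sec:defs}

Fix $d\ge1$ and a nontrivial finite abelian group $\A$, and let $\N=\{0,1,2,\dots\}$. Distances in $\Z^d$ are taken in the maximum norm. The \emph{support} of a configuration $c\in\az$ is $\supp(c)=\{z:c_z\ne0\}$, and its \emph{rank} is $\rank(c)=|\supp(c)|$. A configuration is \emph{finite} if its rank is finite. The \emph{translates} of $c$ are given by $\sigma^q(c)_z=c_{z+q}$ for $q\in\Z^d$.

An \emph{abelian CA} is a map $F:\az\to\az$ of the form
\[
F(x)_z=\sum_{i\in\Ne}\phi_i(x_{z+i}),
\]
where $\Ne\subset\Z^d$ is finite and the $\phi_i$ are endomorphisms of $\A$, which need not commute. An integer $r\ge1$ with $\Ne\subset[-r,r]^d$ is a \emph{radius} of $F$. Every cell of $\supp(F^s(c))$ then lies within distance $rs$ of $\supp(c)$.

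\subsection{Density and randomization}

A set $E\subset\N$ has \emph{density} $\alpha$ if $|E\cap[0,T)|/T\to\alpha$. We recall a classical diagonal argument, which goes back to \cite{KvN}.

\begin{lemma}
\label{lem:diagonal}
Given sets $E_1,E_2,\ldots\subset\N$ of density zero, some set $J\subset\N$ of density one has finite intersection with each of them.
\end{lemma}

\begin{proof}
Taking finite unions, assume $E_1\subset E_2\subset\cdots$. Choose $T_1<T_2<\cdots$ such that $|E_j\cap[0,T)|\le T/j$ for all $T\ge T_j$, and put $E=\bigcup_j\bigl(E_j\cap[T_j,\infty)\bigr)$. If $T_j\le T<T_{j+1}$, then $E\cap[0,T)\subset E_j$, so $|E\cap[0,T)|\le T/j$. Take $J=\N\setminus E$.
\end{proof}

All measures are Borel probability measures on $\az$, not necessarily shift-invariant, and their convergence is weak$^*$ convergence. We write $F\mu$ for the image of $\mu$ under $F$, and $\lambda$ for the uniform Bernoulli measure.

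\begin{definition}[Randomization]
A CA $F$ \emph{randomizes $\mu$ in density} if $F^t\mu\to\lambda$ along a set of times of density one. It \emph{randomizes $\mu$ in Ces\`aro mean} if $\frac1T\sum_{t<T}F^t\mu\to\lambda$.
\end{definition}

\subsection{Fourier theory}

Let $\dual\A$ be the character group of $\A$, written additively, and let $\langle a,\xi\rangle$ denote the value of $\xi\in\dual\A$ at $a\in\A$. For $x\in\az$ and a finite configuration $y\in\dual\A^{\Z^d}$, put
\[
\langle x,y\rangle=\prod_{z}\langle x_z,y_z\rangle,
\qquad
\dual\mu[y]=\int\langle x,y\rangle\,d\mu(x).
\]
The maps $\langle\cdot,y\rangle$ are the characters of $\az$. They span the functions that depend on finitely many cells, and $\dual\lambda[y]=0$ for $y\ne0$. Hence
\begin{equation}
\label{eq:fourier}
\mu_n\to\lambda
\quad\Longleftrightarrow\quad
\dual{\mu_n}[y]\to0\ \text{ for every finite } y\ne0.
\end{equation}

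\begin{definition}
A measure $\mu$ is \emph{harmonically mixing} if $\sup_{\rank(y)>k}|\dual\mu[y]|\to0$ as $k\to\infty$. It is \emph{strongly nonuniform} if none of the coefficients $\dual\mu[y]$ vanishes.
\end{definition}

\begin{example}
\label{ex:bernoulli}
For a Bernoulli measure $\mu$ with marginal $\beta$, independence gives $\dual\mu[y]=\prod_z\dual\beta(y_z)$, where $\dual\beta(\xi)=\sum_a\beta(a)\langle a,\xi\rangle$. If $\mu$ is strongly nonuniform, then
\[
|\dual\mu[y]|\ge\theta^{\rank(y)},\qquad\text{where }\theta=\min_\xi|\dual\beta(\xi)|\in(0,1].
\]
Let $\mu_0$ be the Bernoulli measure whose marginal is the average of $\delta_0$ and the uniform distribution on $\A$. Then $\dual{\mu_0}[y]=2^{-\rank(y)}$, so $\mu_0$ is both harmonically mixing and strongly nonuniform.
\end{example}

\section{Solitons and Diffusivity}
\label{sec:diff}

\begin{definition}
A \emph{soliton} of $F$ is a nonzero finite configuration $c$ such that the sets $\supp(F^t(c))$, $t\in\N$, have bounded diameter (the empty set has diameter $0$). We call $F$ \emph{diffusive in density} if, for each nonzero finite $c$, $\rank(F^t(c))\to\infty$ along a set of times of density one.
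\end{definition}

This is the notion of soliton used in the abstract and introduction of \cite{HST}. Remark~\ref{rem:definition} compares it with the variant in Section~4 of that paper.

\begin{lemma}
\label{lem:repeat}
A nonzero finite configuration $c$ is a soliton of $F$ if and only if $F^b(c)=\sigma^qF^a(c)$ for some $0\le a<b$ and $q\in\Z^d$.
\end{lemma}

\begin{proof}
Up to translation, only finitely many configurations have a support of diameter below a given bound, so two iterates of a soliton are translates of each other. Conversely, the equation makes every iterate of $c$ a translate of one of $c,F(c),\dots,F^{b-1}(c)$.
\end{proof}

Thus, if $F$ has no soliton, the orbit of a nonzero finite configuration never reaches $0$ and meets each translation class at most once. We now show that such an orbit rarely has small rank. For $k\ge0$ and $T\ge1$, define
\[
a_k(T)=\max_{c\ne0\text{ finite}}\ \bigl|\{0\le t<T:\rank(F^t(c))\le k\}\bigr|.
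\]

\begin{proposition}
\label{prop:count}
Let $F$ be an abelian CA of radius $r$ with no soliton. For all $k,N,T\ge1$,
\begin{equation}
\label{eq:recursion}
a_k(T)\le B+\lceil T/N\rceil\,a_{k-1}(N),
\qquad\text{where } B=|\A|^k(4rNk+1)^{d(k-1)}.
\end{equation}
Consequently $a_k(T)=o(T)$ for every $k$.
\end{proposition}

\begin{proof}
Call a finite configuration \emph{split} if it is the sum of two nonzero finite configurations whose supports are at distance greater than $2rN$. Fix a nonzero finite $c$. We count the times $t<T$ with $\rank(F^t(c))\le k$ in two classes.

\emph{Times at which $F^t(c)$ is not split.} The support of $F^t(c)$ is then connected by steps of length at most $2rN$. After a translation, it consists of the origin and at most $k-1$ other cells of $[-2rNk,2rNk]^d$. This leaves at most $B$ translation classes, and the orbit meets each at most once. So there are at most $B$ such times.

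\emph{Times at which $F^t(c)$ is split.} Cut $[0,T)$ into $\lceil T/N\rceil$ blocks of at most $N$ consecutive times. In a given block, let $t_0$ be the first time, if any, at which the configuration is split, say $F^{t_0}(c)=c'+c''$. For $0\le s<N$, the configurations $F^s(c')$ and $F^s(c'')$ are nonzero and have disjoint supports. Therefore
\[
\rank(F^{t_0+s}(c))\ge\rank(F^s(c'))+1.
\]
The left side can be at most $k$ only if $\rank(F^s(c'))\le k-1$, which holds for at most $a_{k-1}(N)$ values of $s$. Summing over the blocks proves \eqref{eq:recursion}.

Finally, $a_0=0$ because no orbit of a nonzero finite configuration reaches $0$. By \eqref{eq:recursion},
\[
\limsup_{T\to\infty}\frac{a_k(T)}{T}\le\frac{a_{k-1}(N)}{N}
\]
for every $N$. By induction on $k$, the right side tends to $0$ as $N\to\infty$.
\end{proof}

\begin{corollary}
\label{cor:diffusive}
If $F$ has no soliton, there is a set $J\subset\N$ of density one along which $\rank(F^t(c))\to\infty$ for every nonzero finite $c$.
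\end{corollary}

\begin{proof}
The countably many sets $\{t:\rank(F^t(c))\le k\}$ have density zero by Proposition~\ref{prop:count}. Apply Lemma~\ref{lem:diagonal}.
\end{proof}

\section{Duality and Solitons}
\label{sec:duality}

\begin{definition}[Dual CA]
The \emph{dual} of $F$ is the abelian CA over $\dual\A$ given by
\[
\dual F(y)_z=\sum_{i\in\Ne}\dual{\phi_i}(y_{z-i}),
\qquad\text{where }\dual{\phi_i}(\xi)=\xi\circ\phi_i .
\]
\end{definition}

Under the canonical identification of $\A$ with its double dual, the dual of $\dual F$ is $F$. Reindexing the product that defines the pairing gives, for finite $y$,
\begin{equation}
\label{eq:adjoint}
\langle F(x),y\rangle=\langle x,\dual F(y)\rangle,
\qquad\text{and hence}\qquad
\dual{F^t\mu}[y]=\dual\mu\bigl[\dual F^{\,t}(y)\bigr].
\end{equation}
The first identity determines $\dual F$. It follows that taking duals is additive, reverses compositions, and sends $\sigma^q$ to $\sigma^{-q}$.

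\begin{lemma}
\label{lem:kernel}
The kernel of an abelian CA $P$ contains a nonzero finite configuration if and only if the kernel of $\dual P$ does.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove one direction. Suppose $\dual P(y)=0$, where $y\ne0$ is supported in a cube of side $\ell$, and let $r$ be a radius of $P$. For $m\ge1$, let $V$ and $W$ be the groups of configurations of $\az$ supported in $[0,m\ell)^d$ and in $[-r,m\ell+r)^d$ respectively. Then $P(V)\subset W$.

Cut $[0,m\ell)^d$ into $m^d$ cubes of side $\ell$. Each cube contains the support of a translate $y'$ of $y$, and $\langle P(x),y'\rangle=1$ for all $x$ by \eqref{eq:adjoint}. So the pattern of $P(x)$ on that cube lies in the kernel of a nontrivial character, which contains at most half of all patterns. Hence
\[
\frac{|P(V)|}{|V|}\le2^{-m^d}\,\frac{|W|}{|V|}=2^{-m^d}\,|\A|^{(m\ell+2r)^d-(m\ell)^d}.
\]
The exponent of $|\A|$ is $O(m^{d-1})$, so this ratio is less than $1$ for large $m$. The homomorphism $P$ is then not injective on $V$.
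\end{proof}

\begin{proposition}
\label{prop:dual}
An abelian CA has a soliton exactly when its dual has one.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:repeat}, $F$ has a soliton if and only if one of the abelian CA $F^b-\sigma^qF^a$, with $0\le a<b$ and $q\in\Z^d$, has a nonzero finite configuration in its kernel. The dual of this CA is $\dual F^{\,b}-\sigma^{-q}\dual F^{\,a}$. Apply Lemma~\ref{lem:kernel}, and then Lemma~\ref{lem:repeat} to $\dual F$.
\end{proof}

\section{Characterization of Randomization in Density}
\label{sec:main}

We can now prove the theorem of \cite{HST}. Conditions (i)--(iv) are those of Section~5 of that paper, and (v) is the form announced in its abstract.

\begin{theorem}
\label{thm:main}
For an abelian CA $F$ on $\az$, these five conditions are equivalent:
\begin{enumerate}[(i)]
\item every harmonically mixing measure is randomized in density by $F$;
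\item $F$ has no soliton;
\item $F$ is diffusive in density;
\item a subsequence of $(F^t\mu)_{t\in\N}$ converges to $\lambda$ for some strongly nonuniform Bernoulli measure $\mu$;
\item every harmonically mixing measure is randomized in Ces\`aro mean by $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Leftrightarrow$(iii). One direction is Corollary~\ref{cor:diffusive}. For the other, the iterates of a soliton have bounded rank.

(ii)$\Rightarrow$(i). By Proposition~\ref{prop:dual}, $\dual F$ has no soliton. Let $J$ be given by Corollary~\ref{cor:diffusive} for $\dual F$. If $\mu$ is harmonically mixing and $y\ne0$ is finite, then $\dual{F^t\mu}[y]=\dual\mu[\dual F^{\,t}(y)]\to0$ along $J$. By \eqref{eq:fourier}, $F^t\mu\to\lambda$ along $J$.

(i)$\Rightarrow$(iv) and (v). For (iv), take the measure $\mu_0$ of Example~\ref{ex:bernoulli}. For (v), use \eqref{eq:fourier} and the fact that a bounded sequence tending to $0$ along a set of density one tends to $0$ in Ces\`aro mean.

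(iv) or (v)$\Rightarrow$(ii). Suppose that $F$ has a soliton. By Proposition~\ref{prop:dual}, $\dual F$ has a soliton $y$, so there is $k$ with $\rank(\dual F^{\,t}(y))\le k$ for all $t$. Let $\mu$ be any strongly nonuniform Bernoulli measure. By \eqref{eq:adjoint} and Example~\ref{ex:bernoulli}, for all $t$,
\[
\bigl|\dual{F^t\mu}[y]\bigr|\ge\theta^k>0
\qquad\text{and}\qquad
\dual{F^t\mu_0}[y]\ge2^{-k}.
\]
By \eqref{eq:fourier}, the first bound rules out (iv) and the second rules out (v).
\end{proof}

\begin{remark}
\label{rem:definition}
Section~4 of \cite{HST} defines a soliton as a nonzero finite solution of $F^p(c)=\sigma^q(c)$ with $p\ge1$. With that definition, surjectivity has to be added to (ii), as the zero map shows. The resulting statement is also covered by Theorem~\ref{thm:main}: our condition (ii) holds \emph{if and only if $F$ is surjective and no such solution exists}.

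Indeed, (ii) excludes these solutions by Lemma~\ref{lem:repeat}. It also implies (iv), so the closed set $F(\az)$ carries $\lambda$ and is the whole space. Conversely, suppose $F$ is surjective. Then $\dual F$ is injective on finite configurations by \eqref{eq:adjoint}, and so is $F$ by Lemma~\ref{lem:kernel}. A soliton $c$ with $F^b(c)=\sigma^qF^a(c)$ would therefore give the nonzero solution $F^a(c)$, with $p=b-a$.
\end{remark}

\section{A quantitative form of randomization}
\label{sec:uniform}

Choosing $N$ as a function of $T$ in the recursion gives more than Theorem~\ref{thm:main} asks for.

\begin{corollary}
\label{cor:rate}
Let $F$ be an abelian CA of radius $r$ with no soliton, and put $\varepsilon_k=1/(d^k\,k!)$. There are constants $C_k$, depending only on $k$, $d$, $r$ and $|\A|$, such that $a_k(T)\le C_kT^{1-\varepsilon_k}$ for all $T\ge1$. Moreover, for every measure $\mu$, every finite $y\ne0$ and every $t_0\in\N$,
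\[
\frac1T\sum_{t=t_0}^{t_0+T-1}\bigl|\dual{F^t\mu}[y]\bigr|
\le\sup_{\rank(y')>k}|\dual\mu[y']|+C_kT^{-\varepsilon_k}.
\]
\end{corollary}

\begin{proof}
The bound on $a_k$ is trivial for $k=0$. For $k\ge1$, take $N=\lceil T^{1/(dk)}\rceil\le T$ in \eqref{eq:recursion}. Then $B=O(T^{1-1/k})$, and by induction the other term is at most $2C_{k-1}TN^{-\varepsilon_{k-1}}\le2C_{k-1}T^{1-\varepsilon_k}$. Since $\varepsilon_k\le1/k$, the bound follows.

The dual $\dual F$ has no soliton and has the same radius and alphabet size as $F$. Apply the bound to the $\dual F$-orbit of the nonzero configuration $\dual F^{\,t_0}(y)$. At most $C_kT^{1-\varepsilon_k}$ terms of the sum have $\rank(\dual F^{\,t}(y))\le k$, and each of them is at most $1$. By \eqref{eq:adjoint}, each remaining term is at most the supremum.
\end{proof}

For a harmonically mixing measure, these averages therefore tend to $0$ uniformly in the character $y$ and in the starting time $t_0$.

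\section{Open problems}
\label{sec:open}

The recursion only compares times that lie in a common block. We close with two questions that seem to require more.

\begin{itemize}
\item For addition modulo $2$, a single nonzero cell has an image of rank $2$ at each time $2^n$, so $a_2(T)$ grows at least logarithmically. Is $a_k(T)$ bounded by a power of $\log T$, for each $k$ and each abelian CA without solitons?
\item Sablik and Sep\'ulveda \cite{SS} prove randomization along polynomial times for CA over cyclic groups that have at least two nonzero coefficients modulo each prime dividing the order. Does this extend to every abelian CA without solitons?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bartholdi}
L.~Bartholdi.
Linear cellular automata, duality and sofic groups.
arXiv:1612.06117, 2016.

\bibitem{HST}
B.~Hellouin de Menibus, V.~Salo and G.~Theyssier.
Characterizing asymptotic randomization in abelian cellular automata.
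\emph{Ergodic Theory Dynam. Systems} 40 (2020), 923--952. arXiv:1703.07289.

\bibitem{KR}
A.~Kapustin and D.~Radamovich.
Chaos and thermalization in Clifford-Floquet dynamics.
arXiv:2601.00511, 2026.

\bibitem{KvN}
B.~O. Koopman and J.~von Neumann.
Dynamical systems of continuous spectra.
\emph{Proc. Natl. Acad. Sci. USA} 18 (1932), 255--263.

\bibitem{Lind}
D.~A. Lind.
Applications of ergodic theory and sofic systems to cellular automata.
\emph{Physica D} 10 (1984), 36--44.

\bibitem{Miyamoto}
M.~Miyamoto.
An equilibrium state for a one-dimensional life game.
\emph{J. Math. Kyoto Univ.} 19 (1979), 525--540.

\bibitem{Moore}
E.~F. Moore.
Machine models of self-reproduction.
\emph{Proc. Sympos. Appl. Math.} 14 (1962), 17--33.

\bibitem{PY1}
M.~Pivato and R.~Yassawi.
Limit measures for affine cellular automata.
\emph{Ergodic Theory Dynam. Systems} 22 (2002), 1269--1287.

\bibitem{PY2}
M.~Pivato and R.~Yassawi.
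Limit measures for affine cellular automata II.
\emph{Ergodic Theory Dynam. Systems} 24 (2004), 1961--1980.

\bibitem{SS}
M.~Sablik and J.~P. Sep\'ulveda.
Ces\`aro averages along polynomial times.
arXiv:2612.02718, 2026.

\bibitem{Salo}
V.~Salo.
Subshifts with sparse traces.
arXiv:1605.09623, 2016.

\end{thebibliography}

\end{document}
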